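\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}

\title{Optimal stability from boundary measurements in an inverse problem for the Kuramoto--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-diffusion coefficient of the 1-d Kuramoto--Sivashinsky equation is known to depend Lipschitz continuously on two boundary traces of one solution and on its full state at a positive time, provided that the second derivative of this state has no zero. We decide whether the internal measurement is needed. If the source and the boundary data are holomorphic in a disc of complex times tangent to the imaginary axis at the origin, for instance if they are independent of time, and if the initial state is nondegenerate, then the boundary traces alone determine the coefficient. For coefficients bounded in $H^4$ the modulus of stability is $|\log\varepsilon|^{-4}$, and this is optimal. For $C^\infty$ data uniqueness can fail. We also extend the Lipschitz estimate to states whose second derivative has zeros of order up to three, and show that order four cannot be allowed. The proofs use a Carleman estimate along curves of complex times.
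\end{abstract}

\noindent{\bf Keywords:} Inverse problem, Kuramoto--Sivashinsky equation, Carleman estimate, logarithmic stability

\smallskip
\noindent{\bf AMS subject classifications:} 35R30, 35K55.

\section{Introduction}

This paper deals with the recovery of a coefficient of a parabolic equation from observations of one solution. The standard tool is the method of Bukhgeim and Klibanov \cite{BK,K92}, with which Imanuvilov and Yamamoto \cite{IY98} obtained Lipschitz stability. It requires the whole state at a time $T_0>0$, and a non-vanishing condition on that state.

Much less is known when the only available state is the initial one. For second-order equations, uniqueness has been proved by spectral methods \cite{SM}, by reduction to hyperbolic or elliptic problems \cite{K92,IY22,IY23}, by transformation operators \cite{IY24}, which also allow certain zeros of the initial state, and by the maximum principle \cite{RC}. These arguments use the order of the equation and, except for the last one, its linearity. Stability for $T_0=0$ is listed as open in \cite{IY22}. In \cite{IY20} Lipschitz stability for $T_0=0$ is conjectured to fail for a linear fourth-order equation.

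We study the Kuramoto--Sivashinsky (K-S) equation, a model of phase turbulence and of flame fronts, with diffusion $\sigma$ and anti-diffusion $\gamma$:
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
y_t+(\sigma(x)y_{xx})_{xx}+\gamma(x)y_{xx}+yy_x=g&\text{in }Q=(0,T)\times(0,1),\\
y(t,0)=h_1(t),\quad y(t,1)=h_2(t)&\text{in }(0,T),\\
y_x(t,0)=h_3(t),\quad y_x(t,1)=h_4(t)&\text{in }(0,T),\\
y(0,x)=y_0(x)&\text{in }(0,1).
\end{array}\right.
\end{equation}
We keep the framework of Baudouin, Cerpa, Cr\'epeau and Mercado \cite{BCCM}. Writing $H^k=H^k(0,1)$, let
\begin{gather*}
\mathcal Y_k=C([0,T];H^k)\cap L^2(0,T;H^{k+2}),\qquad \Z=\{z\in\mathcal Y_6: z_t\in\mathcal Y_2\},\\
\mathcal F=\{g\in L^2(0,T;H^4): g_t\in L^2(Q)\}.
\end{gather*}
Throughout, $\sigma\in H^4$ is positive on $[0,1]$, and $\gamma,\tilde\gamma\in H^4$, $y_0\in H^6$, $g\in\mathcal F$, $h_j\in H^2(0,T)$ are real. We are given solutions $y,\tilde y\in\Z$ of \eqref{KS} with coefficients $\gamma,\tilde\gamma$ and with the same data $(y_0,g,h_j)$. For a time interval $J$ put
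\[
\E(J)=\|(y-\tilde y)_{xx}(\cdot,0)\|_{L^2(J)}+\|(y-\tilde y)_{xxx}(\cdot,0)\|_{L^2(J)},\qquad \E=\E((0,T)).
\]

The main theorem of \cite{BCCM} assumes that $|\tilde y_{xx}(T_0,\cdot)|\ge\eta>0$ for some $T_0\in(0,T)$. Under bounds on $\|\gamma\|_{L^\infty}$ and $\|y\|_\Z$ it gives, for $u=y-\tilde y$,
\begin{equation}\label{old}
\|\gamma-\tilde\gamma\|_{L^2}\le C\big(\|u_{xx}(\cdot,0)\|_{H^1(0,T)}+\|u_{xxx}(\cdot,0)\|_{H^1(0,T)}+\|u(T_0)\|_{H^4}+\|u(T_0)\|_{H^1}^2\big).
\end{equation}
Later Lipschitz estimates concern the coefficient $\sigma$ \cite{Guz}, interior observations \cite{Gao} and higher dimensions \cite{IY20}. They also use a nondegenerate state at a positive time. Whether stability needs this state is left open in \cite{BCCM}. We address two questions.
\begin{quote}
Can $\gamma$ be recovered from $y_{xx}(\cdot,0)$ and $y_{xxx}(\cdot,0)$ alone, and how stably? Which zeros of $\tilde y_{xx}$ can be allowed?
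\end{quote}

We say that a function $R$ \emph{vanishes to order at most $d$} if $|R|+|R'|+\dots+|R^{(d)}|>0$ on $[0,1]$. Thus $d=0$ means that $R$ has no zero. Let
\[
D_\delta=\{t\in\mathbb C:|t-\delta|<\delta\}=\{t\in\mathbb C:|t|^2<2\delta\Re t\}.
\]
For $0<\delta_0\le T/2$ and $M>0$ we consider the hypothesis
\begin{equation}\label{H}
\begin{array}{c}
g\text{ (with values in $L^2$) and the }h_j\text{ extend holomorphically from }(0,2\delta_0)\text{ to }D_{\delta_0},\\[2pt]
\text{and }\ \|g\|_{L^2}+\|g_t\|_{L^2}+\sum_j(|h_j|+|h_j'|+|h_j''|)\le M\ \text{ in }D_{\delta_0}.
\end{array}
\end{equation}
It holds for the unforced equation, for data independent of time, and for data analytic in time near $t=0$. Our main result uses no internal measurement.

\begin{theo}\label{T1}
Let $y_0''$ vanish to order at most $d\in\{0,1,2\}$. Assume \eqref{H} and
\begin{equation}\label{M}
\|\gamma\|_{L^\infty},\ \|\tilde\gamma\|_{L^\infty},\ \|y\|_\Z,\ \|\tilde y\|_\Z\le M.
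\end{equation}
There is $C=C(\sigma,y_0,\delta_0,M)$ such that, if $\gamma\ne\tilde\gamma$ and $F=(\tilde\gamma-\gamma)y_0''$, then
\begin{equation}\label{freq}
C^{-1}\|\gamma-\tilde\gamma\|_{L^2}\le\|F\|_{H^d}\le\exp\Big(C\,\frac{\|F\|_{H^{d+1}}}{\|F\|_{H^d}}\Big)\,\E .
\end{equation}
If in addition $\|\gamma-\tilde\gamma\|_{H^4}\le M$, then
\begin{equation}\label{log}
\|\gamma-\tilde\gamma\|_{L^2}\le C\big[\log(2+1/\E)\big]^{-(4-d)}.
\end{equation}
In particular $\E=0$ implies $\gamma=\tilde\gamma$. This implication also holds for $d=3$ if $\tilde y_t(0,\cdot)\in H^3$.
\end{theo}

When the internal measurement is available, we strengthen \eqref{old}. Hypothesis \eqref{H} is not needed here.

\begin{theo}\label{T2}
Fix $\tilde\gamma$, $\tilde y$, an open interval $J\subset(0,T)$ and $T_0\in J$. Let $\tilde y_{xx}(T_0,\cdot)$ vanish to order at most $d\in\{0,1,2,3\}$. If $d=3$, assume also that $\sigma\in H^5$ and $\tilde y_{txx}\in L^\infty(Q)$. For every $M>0$ there is $C>0$ such that
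\begin{equation}\label{lip}
\|\gamma-\tilde\gamma\|_{L^2}\le C\big(\E(J)+\|y(T_0,\cdot)-\tilde y(T_0,\cdot)\|_{H^{4+d}}\big)
\end{equation}
whenever $\|\gamma\|_{L^\infty}+\|\gamma\|_{H^d}+\|y\|_\Z\le M$.
\end{theo}

The last theorem shows the limits of these statements.

\begin{theo}\label{T3}
Let $\sigma=1$.
\begin{enumerate}
\item[(a)] There are $\gamma\neq\tilde\gamma$ in $C_c^\infty(0,1)$ and solutions $y,\tilde y\in C^\infty(\overline Q)$ with the same data, such that $y_{xx},\tilde y_{xx}\ge\frac12$ in $\overline Q$ and $y(t,x)=\tilde y(t,x)$ whenever $x\notin(\frac14,\frac34)$. Given $0<\vartheta<\pi/2$, the data can be taken holomorphic in the sector $\{0<|t|<T,\ |\arg t|<\vartheta\}$, with all derivatives bounded.
\item[(b)] For $y_0=x^2/2$ and some fixed $\delta_0,M$, there is a sequence of coefficients and data satisfying all the assumptions of \eqref{log}, with $d=0$, such that $0<\E_n\to0$ and
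\[
\|\gamma_n-\tilde\gamma_n\|_{L^2}\ge c\,|\log\E_n|^{-4}.
\]
\item[(c)] Let $T_0\in(0,T)$. There are constants $\gamma\ne\tilde\gamma$ and entire solutions $y,\tilde y$ with the same data, such that $\E=0$, $y(T_0,\cdot)=\tilde y(T_0,\cdot)$, and both $y_0''$ and $\tilde y_{xx}(T_0,\cdot)$ vanish to order at most $4$.
\end{enumerate}
\end{theo}

\begin{rem}
By (a), under the hypotheses of \cite{BCCM} the internal measurement is needed even for uniqueness, and the disc in \eqref{H} cannot be replaced by a sector. Under \eqref{H} that measurement can be dropped, and (b) shows that the rate \eqref{log} is exact when $y_0''$ has no zero. Lipschitz stability then fails even near one fixed stationary solution; see Remark~\ref{stationary}.
\end{rem}

\begin{rem}
For $d=0$, \eqref{lip} implies \eqref{old}. It uses $L^2$ norms of the traces on an arbitrarily short interval and has no quadratic term. We also avoid the restriction $|\sigma'|\le\frac14\min\sigma$ implied by the conditions on the weight in \cite{BCCM}. The case $d\ge1$ matters because, if all $h_j$ vanish, $\tilde y_{xx}(t,\cdot)$ is orthogonal to $1$ and $x$ and so has at least two zeros. Thus \eqref{old} never applies to homogeneous boundary conditions, while Theorems \ref{T1} and \ref{T2} allow them.
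\end{rem}

\begin{rem}
Our constants come from a compactness argument and are not explicit. We do not know whether the exponent in \eqref{log} is optimal for $d=1,2$.
\end{rem}

For the Schr\"odinger equation the Bukhgeim--Klibanov method works from the initial time \cite{BP}. Our starting point is that $t=0$ is an interior point of the curve $\partial D_\delta$, and that the K-S equation restricted to this curve is of Schr\"odinger type there. We combine this with several known devices: the splitting of the conjugated operator from \cite{CM,BCCM}, the multiplier method \cite{Lions}, and compactness-uniqueness as in \cite{PY,IY22}. The examples use the cone inequality of inertial manifold theory \cite{FST}, and a gluing of infinitely many solutions in the spirit of Pli\'s \cite{Plis}.

Section \ref{S2} extends the solutions to complex times. Section \ref{S3} contains the Carleman estimate and the resulting uniqueness statement. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section~\ref{S5}.

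\section{On the Cauchy problem in complex time}\label{S2}

Function spaces are now complex. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(0,1)$, and $C,c$ for positive constants. The operator $Az=(\sigma z'')''$ with domain $D(A)=H^4\cap H^2_0$ is positive and self-adjoint, with compact inverse. Put $|z|_k=\|A^{k/4}z\|$. For $k=0,\dots,4$ this norm is equivalent to the $H^k$ norm on $D(A^{k/4})$, and $D(A^{k/4})=H^k\cap H_0^2$ for $k=2,3,4$. The spectral theorem gives
\begin{equation}\label{sg}
|e^{-tA}z|_k\le C(\Re t)^{-(k-j)/4}|z|_j,\qquad k\ge j,\quad\Re t>0.
\end{equation}
For a holomorphic $G:D_\delta\to L^2$ let $\mathcal DG(t)=t\int_0^1e^{-(1-\rho)tA}G(\rho t)\,d\rho$. If $\|G(t)\|\le(\Re t)^{-\alpha}$ with $0\le\alpha<1$, then $\mathcal DG$ is holomorphic and, by \eqref{sg},
\begin{equation}\label{duh}
|\mathcal DG(t)|_k\le C|t|(\Re t)^{-\alpha-k/4}\le C\sqrt\delta\,(\Re t)^{1/2-\alpha-k/4},\qquad 0\le k\le3.
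\end{equation}
So $\mathcal D$ gains two derivatives, with small norm, on the whole disc.

\begin{prop}\label{P1}
Assume \eqref{H} and \eqref{M}. There are $\delta\in(0,\min(\delta_0,\frac12)]$ and $C$, depending only on $\sigma,\delta_0,M$, such that $y$ extends to a holomorphic map $D_\delta\to H^4$ with
\begin{equation}\label{yb}
\|y(t)\|_{H^4}+\|y_t(t)\|_{H^2}\le C,\qquad\|y_{txx}(t)\|_{L^\infty}\le C(\Re t)^{-1/8}.
\end{equation}
If $y_t(0)\in H^3$, then also $\|y_{txx}(t)\|_{L^\infty}\le C'(1+|t|(\Re t)^{-5/8})$ for some $C'$. The same holds for $\tilde y$.
\end{prop}

\begin{proof}
Let $Y(t,\cdot)$ be the cubic polynomial with boundary data $h_j(t)$. Then $p=y-Y$ solves $p_t+Ap=\mathcal N(t,p)$, where
\[
\mathcal N(t,p)=g-Y_t-(\sigma Y_{xx})_{xx}-\gamma(p+Y)_{xx}-(p+Y)(p+Y)_x,
\]
and $q=p_t$ solves $q_t+Aq=\mathcal N_t(t,p)+\mathcal N_p(t,p)q$. Since $y\in\Z$, the pair $(p,q)$ is bounded in $C([0,2\delta_0];H^2_0)^2$.

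By \eqref{H}, the two right-hand sides form a holomorphic map $\mathbf N:D_{\delta_0}\times(H^2_0)^2\to(L^2)^2$, which is bounded and Lipschitz on bounded subsets of $(H_0^2)^2$, uniformly in $t$. By \eqref{duh} with $\alpha=0$ and $k=2$, the map
\[
\mathbf p\longmapsto e^{-tA}(p(0),q(0))+\mathcal D\,\mathbf N(\cdot,\mathbf p)
\]
is, for small $\delta$, a contraction of a fixed large ball of bounded holomorphic functions $D_\delta\to(H_0^2)^2$. It is also a contraction of the same ball of continuous functions on $(0,2\delta)$, so its fixed point extends $(p,q)$.

The identities $q=p_t$ and $p=A^{-1}(\mathcal N(t,p)-q)$ persist in $D_\delta$ by analytic continuation. This gives holomorphy in $H^4$ and the first bound. For the others we use $\|z''\|_{L^\infty}^2\le C|z|_2|z|_3$. The Duhamel part of $q$ contributes at most $C|t|(\Re t)^{-5/8}\le C(\Re t)^{-1/8}$. The part $e^{-tA}q(0)$ contributes at most $C(\Re t)^{-1/8}$, and at most $C|q(0)|_3$ if $q(0)\in H^3$.
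\end{proof}

We now set
\[
u=y-\tilde y,\qquad f=\tilde\gamma-\gamma,\qquad b=\tfrac12(y+\tilde y),\qquad R=\tilde y_{xx}.
\]
Then $u(0)=0$ and
\begin{equation}\label{u}
u_t+Au+\gamma u_{xx}+(bu)_x=fR.
\end{equation}
The function $v=u_t$ satisfies
\begin{equation}\label{v}
v_t+Av=G:=fR_t-\gamma v_{xx}-(bv+b_tu)_x,
\end{equation}
and $v(0)=fy_0''=F$. As $v\in C([0,T];H^2_0)$ and $F\in H^4$, we have $F\in D(A)$. We regard $\gamma,b,R$ as given coefficients. The equations are then linear in $(u,f)$, and we may normalize this pair by dividing it, together with $F$ and $\E$, by a constant.

\begin{lemm}\label{hardy}
If $R_*\in H^4$ vanishes to order at most $d\le3$, then $\|f\|\le C\|fR_*\|_{H^d}$ for all $f\in H^4$.
\end{lemm}

\begin{proof}
There are finitely many zeros. Near a zero $a$ of order $k\le d$ we have $|f|\le C|fR_*|/|x-a|^k$, and the derivatives of $fR_*$ of order less than $k$ vanish at $a$. Apply Hardy's inequality $k$ times.
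\end{proof}

\begin{prop}\label{P2}
In the setting of Theorem \ref{T1} with $d\le2$, normalize $|F|_d=1$ and put $\alpha=\frac58-\frac d4$. After decreasing $\delta$, we have $\|f\|\le C$ and
\begin{equation}\label{vb}
|v(t)|_2+\|G(t)\|\le C(\Re t)^{-\alpha},\qquad|u(t)|_2\le C|t|(\Re t)^{-\alpha}\qquad\text{in }D_\delta.
\end{equation}
Moreover, in $D_{\delta/2}$, for $0\le k\le 3$ and $m=0,\dots,3$,
\begin{equation}\label{free}
\big|\partial_t^m\big(v(t)-e^{-tA}F\big)\big|_k\le C|t|(\Re t)^{-\alpha-m-k/4},\qquad\|G_t(t)\|\le C(\Re t)^{-\alpha-1}.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{hardy} bounds $f$. The number $X=\sup_{D_\delta}(\Re t)^\alpha|v(t)|_2$ is finite by \eqref{yb}. Integration along $[0,t]$ gives $|u(t)|_2\le CX|t|(\Re t)^{-\alpha}$. Since $\alpha\ge\frac18$, \eqref{yb} gives $\|G(t)\|\le C(1+X)(\Re t)^{-\alpha}$. The identity $v=e^{-tA}F+\mathcal DG$ holds for real $t$, hence in $D_\delta$. Therefore $X\le C+C\sqrt\delta(1+X)$, which proves \eqref{vb} for small $\delta$.

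The case $m=0$ of \eqref{free} holds in $D_\delta$ by \eqref{duh}. If $t\in D_{\delta/2}$, then $|t-\delta|\le\delta-\frac12\Re t$. The remaining bounds follow from Cauchy's estimates on the disc of centre $t$ and radius $\frac14\Re t$.
\end{proof}

\section{Global Carleman inequality along a curve}\label{S3}

Along a curve $t(s)$ with $t'(s)=e^{i\theta(s)}$, the operator $\partial_t+A$ acts on holomorphic functions as $e^{-i\theta}\partial_s+A$. Define
\[
\xi(x)=\int_0^x\sigma^{-1/4},\qquad\xi_1=\xi(1),\qquad\psi=2\xi_1\xi-\tfrac12\xi^2.
\]
The weight $\psi$ is nonnegative and $\psi'>0$ on $[0,1]$.

\begin{theo}\label{Carl}
There are $\la_0,C$, depending only on $\sigma$, with the following property. Let $\la\ge\la_0$ and let $\theta\in C^1(\RR;\RR)$ satisfy $|\theta'|\le\la^2$. Let $v\in H^1(\RR;L^2)\cap L^2(\RR;D(A))$ have compact support in $s$, with $v_{xx}(s,0)=v_{xxx}(s,0)=0$. Then
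\begin{equation}\label{carl}
\la^3\sup_s\|e^{-\la\psi}v(s)\|^2+\sum_{k=0}^3\la^{7-2k}\int_\RR\|e^{-\la\psi}\partial_x^kv\|^2ds
\le C\int_\RR\|e^{-\la\psi}(e^{-i\theta}v_s+Av)\|^2ds.
\end{equation}
\end{theo}

\begin{proof}
In the variable $\xi$, the operator $A$ equals $\partial_\xi^4$ plus terms of order at most three with bounded coefficients. These terms are absorbed by the left-hand side for large $\la$. So we work with $\partial_\xi^4$ in $L^2(0,\xi_1)$, and primes on $w$ and $p$ denote $\xi$-derivatives. By mollification we may assume that $v$ is smooth in $s$. Put
\[
w=e^{-\la\psi}v,\qquad p=\la(2\xi_1-\xi),\qquad\|w\|_\la^2=\sum_{k=0}^3\la^{7-2k}\|w^{(k)}\|^2.
\]
The conjugated operator $P=(\partial_\xi+p)^4$ and its formal adjoint $P^*=(\partial_\xi-p)^4$ are $P_1+P_2$ and $P_1-P_2$, where, since $p'=-\la$,
\begin{align*}
P_1w&=w''''+6(p^2w')'+(p^4+3\la^2)w,\\
P_2w&=(4pw'''-6\la w'')+(4p^3w'-6\la p^2w).
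\end{align*}
We claim that, for fixed $s$ and large $\la$,
\begin{equation}\label{comm}
\|Pw\|^2-\|P^*w\|^2=4\Re\langle P_1w,P_2w\rangle\ge c\|w\|_\la^2 .
\end{equation}
It suffices to treat real $w$. Let $I_{i,j}$ be the product of the $i$-th term of $P_1w$ and the $j$-th bracket of $P_2w$. We integrate by parts, using $w=w'=0$ at both ends and $w''=w'''=0$ at $0$. Up to errors $O(\la^{-1}\|w\|_\la^2)$,
\begin{align*}
I_{1,1}&=8\la\int|w'''|^2+\big(2p|w'''|^2-6\la w''w'''\big)(\xi_1),&I_{2,2}&=48\la\int p^4|w'|^2,\\
I_{1,2}&=-24\la\int p^2|w''|^2-2\big(p^3|w''|^2\big)(\xi_1),&I_{3,1}&=-24\la\int p^4|w'|^2,\\
I_{2,1}&=48\la\int p^2|w''|^2+12\big(p^3|w''|^2\big)(\xi_1),&I_{3,2}&=8\la\int p^6|w|^2.
\end{align*}
The integrals add up to $8\la\int(|w'''|^2+3p^2|w''|^2+3p^4|w'|^2+p^6|w|^2)$. The boundary terms add up to $2p|w'''|^2+10p^3|w''|^2-6\la w''w'''$, which is nonnegative for large $\la$ because $p\ge\la\xi_1$. This proves \eqref{comm}.

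Next let $a(s)=\langle Pw,w\rangle=\langle(\partial_\xi+p)^2w,(\partial_\xi-p)^2w\rangle$, so that $|a|\le C\la^{-3}\|w\|^2_\la$. Let $Z=e^{-i\theta}w_s+Pw$. Since $\langle w_s,P^*w\rangle=\langle Pw_s,w\rangle$, expanding the squares gives
\[
\|Z\|^2-\|P^*w-e^{i\theta}w_s\|^2=\|Pw\|^2-\|P^*w\|^2+2\Re\Big(e^{i\theta}\frac{da}{ds}\Big).
\]
After an integration by parts in $s$, the integral of the last term has modulus at most $2\la^2\int|a|\le C\la^{-1}\int\|w\|_\la^2$. Hence $\int\|w\|_\la^2\,ds\le C\int\|Z\|^2ds$. Finally,
\[
\la^3\Big|\frac d{ds}\|w\|^2\Big|\le2\la^3\big(\|Z\|\|w\|+|a|\big)\le\|Z\|^2+C\|w\|_\la^2 .
\]
Integrating this inequality and returning to $v$, we obtain \eqref{carl}.
\end{proof}

We deduce uniqueness for the linear equation \eqref{u}. It will be applied to weak limits, so we only assume $f\in L^2$.

\begin{prop}\label{U}
Let $f\in L^2$, and let $\gamma,b,b_x,b_t,b_{tx}$ be bounded. Let $u$ take values in $D(A)$ and solve \eqref{u}, with $u_{xx}(t,0)=u_{xxx}(t,0)=0$. Then $f=0$ in each of the following cases.
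\begin{enumerate}
\item[(i)] The time ranges over $J$, $u\in H^2(J;L^2)\cap H^1(J;D(A))$, $u(T_0)=0$, and $R=\tilde y_{xx}$ is as in Theorem~\ref{T2}.
\item[(ii)] The time ranges over $D_\delta$, and $u,b,R$ are holomorphic with values in $D(A)$, $C^1([0,1])$, $C([0,1])$. We have $\|u_t\|\le C/\Re t$, and $u(\tau)\to0$ in $H^1$, $u_t(\tau)\to fy_0''$ in $L^2$ as $\tau\to0^+$. The function $y_0''$ vanishes to order at most $d$, where either $d\le2$ and $\|R_t\|_{L^\infty}\le C(\Re t)^{-1/8}$, or $d=3$ and $\|R_t\|_{L^\infty}\le C(1+|t|(\Re t)^{-5/8})$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $d\in\{2,3\}$. For large $\la$ and $|s|\le\la^{-2}$ we use the curve
\[
t(s)=T_0+s\quad\text{in case (i)},\qquad t(s)=\tau+\la^{-2}\big(1-e^{i\la^2s}\big)\quad\text{in case (ii)},
\]
where $0<\tau<\delta/2$. The second curve lies in $D_\delta$, has $\theta'=\la^2$, and satisfies $\Re t\ge\tau+c\la^2s^2$ and $|t|\le\tau+|s|$. Constants below do not depend on $\la$ or $\tau$.

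Choose $\chi\in C_c^\infty(-1,1)$ even, nonincreasing in $|s|$, and equal to $1$ on $[-\frac12,\frac12]$. Put
\[
\nu=\la^{13/4},\qquad\zeta(s)=\chi(\la^2s)e^{-\nu|s|}.
\]
We apply \eqref{carl} to $\zeta(s)v(t(s))$, where $v=u_t$. By \eqref{v} the source is $\zeta G+e^{-i\theta}\zeta'v$.

The terms of $G$ containing $v$ are absorbed. So is the term coming from the derivative of $e^{-\nu|s|}$, because $\nu^2=o(\la^7)$. Where $\chi'(\la^2s)\ne0$ we have $\|v\|\le C\la^2$ and $2\nu|s|\ge\la^{5/4}$. For the terms containing $u$, the monotonicity of $\zeta$ gives, for $k=0,1$,
\[
\zeta(s)\,|\partial_x^ku(t(s),x)|\le|\partial_x^ku(t(0),x)|+\int\zeta(s')\,|\partial_x^kv(t(s'),x)|\,ds',
\]
and the contribution of the integral is absorbed as well. We obtain
\begin{equation}\label{bk}
\la^3\|e^{-\la\psi}v(t(0))\|^2\le C\|e^{-\la\psi}f\|^2\int\zeta^2r^2\,ds+C\|u(t(0))\|_{H^1}^2+C\la^6e^{-\la^{5/4}},
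\end{equation}
where $r(s)=\|R_t(t(s))\|_{L^\infty}$.

Suppose $d=2$. In case (i), $r\le C\|R_t\|^{3/4}\|R_t\|_{H^2}^{1/4}$ belongs to $L^8$. In case (ii), $r\le C|s|^{-1/4}$. In both cases $\int\zeta^2r^2\le C\nu^{-1/2}$. If $d=3$, then $r\le C(1+\la^{-5/4}|s|^{-1/4})$ in both cases, so $\int\zeta^2r^2\le C(\nu^{-1}+\la^{-5/2}\nu^{-1/2})\le C\nu^{-1}$.

In case (i) put $R_*=R(T_0,\cdot)$, so that $v(T_0)=fR_*$ by \eqref{u}. In case (ii) put $R_*=y_0''$ and let $\tau\to0$. Then \eqref{bk} gives, for all large $\la$,
\begin{equation}\label{bk2}
\|e^{-\la\psi}fR_*\|^2\le C\la^{-\kappa}\|e^{-\la\psi}f\|^2+C\la^3e^{-\la^{5/4}},
\end{equation}
with $\kappa=37/8$ if $d=2$ and $\kappa=25/4$ if $d=3$. Note that $\kappa>2d$.

Suppose $f\ne0$, and let $x_0<1$ be the smallest point of its support. Put
\[
\varphi=\psi-\psi(x_0),\qquad W(\la)=\int_{x_0}^1e^{-2\la\varphi}|f|^2dx.
\]
Then $W(\la)\to0$ as $\la\to\infty$, but $W(\la)\ge c_\varepsilon e^{-\varepsilon\la}$ for every $\varepsilon>0$. Near $x_0$ we have $\varphi^{2d}\le CR_*^2$. So \eqref{bk2} yields
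\[
\int_{x_0}^1\varphi^{2d}e^{-2\la\varphi}|f|^2dx\le C\la^{-\kappa}W(\la)+Ce^{-c\la}\le C\la^{-\kappa}W(\la).
\]
By H\"older's inequality, $-W'=2\int\varphi e^{-2\la\varphi}|f|^2\le C\la^{-\kappa/(2d)}W$. Since $\kappa>2d$, the function $\log W$ is bounded below at infinity. This contradicts $W\to0$.
\end{proof}

\section{Inverse problem}\label{S4}

We prove Theorem \ref{T1} in Steps 1 to 5 and Theorem \ref{T2} in Step 6. Let $d\le2$ and $f\neq0$. Normalize $|F|_d=1$ and put $\Lambda=|F|_{d+1}$, so that $\Lambda\ge c$. For $k>d$ and $\tau>0$ let
\[
S_k(\tau)=\tau^{(k-d)/4}|e^{-\tau A}F|_k .
\]
This quantity measures the part of $F$ with frequency about $\tau^{-1/4}$. By the spectral theorem,
\begin{equation}\label{LP}
S_k\le C,\qquad\int_0^\infty S_k(\tau)^2\,\frac{d\tau}\tau=c_{k,d}>0,\qquad S_6(\tau)\le C\Lambda\tau^{1/4},
\end{equation}
where $c_{k,d}$ depends only on $k$ and $d$. We write $S=S_{9/2}+S_5+S_8$.

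\medskip
\noindent\textbf{Step 1. A multiplier identity}

Let $m=(1-x)\sigma^{1/4}$ and $\M V=mV'+\frac12m'V$. For $V\in D(A)$, two integrations by parts give
\[
\langle AV,\M V\rangle=-\big[\sigma m|V''|^2\big]_0^1+\int_0^1\sigma V''\,\overline{(\M V)''}.
\]
Now $(\M V)''=mV'''+\frac52m'V''$ up to lower-order terms, and $5\sigma m'-(\sigma m)'=-4\sigma^{5/4}$. Hence
\begin{equation}\label{rel}
\sigma(0)^{5/4}|V''(0)|^2=4\int_0^1\sigma^{5/4}|V''|^2+2\Re\langle AV,\M V\rangle+O(|V|_1|V|_2).
\end{equation}
The operator $\M$ is skew-symmetric on $D(A)$. So $|\langle V,\M W\rangle|$ is bounded both by $C|V|_0|W|_1$ and by $C|V|_1|W|_0$. By interpolation, $|\langle V,\M V\rangle|\le C|V|_{1/2}^2$.

\medskip
\noindent\textbf{Step 2. Observation on segments of complex times}

Let $\Omega=\{t:0<\Re t\le\tau_0,\ |t|\le(\Re t)^{5/8}\}$, where $2\tau_0^{1/4}<\delta$. For $t\in\Omega$ the segment $[t,2t]$ lies in $D_{\delta/2}$. We take $V=v_t$, which solves $V_t+AV=G_t$, and define
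\[
U(t)=\int_1^2|V_{xx}(\rho t,0)|^2\,d\rho.
\]
Fix $t\in\Omega$, and put $\tau=\Re t$ and $\varepsilon=|t|\tau^{-5/8}\le1$. By \eqref{free}, on $[t,2t]$ and for $0\le k\le2$,
\begin{equation}\label{seg}
\begin{aligned}
|V|_k&\le\tau^{(d-4-k)/4}\big(S_{4+k}(\tau)+C\varepsilon\big),&\quad\|V_t\|&\le\tau^{(d-8)/4}\big(S_8(\tau)+C\varepsilon\big),\\
|V|_2&\ge\tau^{(d-6)/4}\big(cS_6(2\tau)-C\varepsilon\big),&\|G_t\|&\le C\tau^{d/4-13/8}.
\end{aligned}
\end{equation}
Let $W(\rho)=V(\rho t)$. Then $V_t=W'/t$ and $\frac d{d\rho}\langle W,\M W\rangle=2i\Im\langle W',\M W\rangle$. Splitting $1/t$ into its real and imaginary parts, we get
\[
\Big|\int_1^2\Re\langle V_t,\M V\rangle\,d\rho\Big|\le\frac C{|t|}\sup_{[t,2t]}\big(\tau\|V_t\|\,|V|_1+|V|_{1/2}^2\big)
\le C\tau^{d/2-3}\,\frac{\tau^{3/4}}{|t|}\big(S(\tau)^2+\varepsilon^2\big).
\]
Also $\|G_t\|\,|V|_1+|V|_1|V|_2\le C\tau^{d/2-3}\tau^{1/8}$ by \eqref{seg}. We substitute $AV=G_t-V_t$ in \eqref{rel} and integrate in $\rho$. This gives the upper bound
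\begin{equation}\label{up}
|t|\,U(t)\le C\tau^{d/2-3}\big(|t|+\tau^{3/4}\big)
\end{equation}
and, if $|t|\ge\tau^{3/4}$, the lower bound
\begin{equation}\label{low}
S_6(2\tau)^2\le C\Big(\tau^{3-d/2}U(t)+\frac{\tau^{3/4}}{|t|}S(\tau)^2+\varepsilon^2+\tau^{1/8}\Big).
\end{equation}

\medskip
\noindent\textbf{Step 3. Propagation of smallness from real times}

Assume that $\E\le e^{-L}$, where $L\ge L_0$ and $L_0$ is a large constant. Let $\Phi(t)=u_{xx}(t,0)$. For real $t\in\Omega$, \eqref{sg} and \eqref{free} give $|\Phi^{(4)}|\le C|\partial_t^3v|_3\le Ct^{-4}$ on $[t,2t]$. By interpolation, with norms in $L^2(t,2t)$,
\begin{equation}\label{real}
t\,U(t)=\|\Phi''\|^2\le C\big(\|\Phi\|\,\|\Phi^{(4)}\|+t^{-4}\|\Phi\|^2\big)\le Ct^{-4}e^{-L}.
\end{equation}

Let $K\ge1$, $\tau\ge L^{-4}$ and $\ell=K\tau^{3/4}$. There is $\tau_K\in(0,1)$ such that, for $\tau\le\tau_K$, the square
\[
\mathcal Q=\{t:\ \tau/2\le\Re t\le\tau/2+2\ell,\quad0\le\Im t\le2\ell\}
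\]
is contained in $\Omega$. Indeed $|t|\le4\ell$ on $\mathcal Q$, and $4\ell\le(\tau/2)^{5/8}$ for small $\tau$. By \eqref{up}, there is $C_0\ge1$, independent of $K$, such that
\[
\Psi(t):=\frac{|t|\,U(t)}{C_0\,\ell\,\tau^{d/2-3}}\le1\qquad\text{on }\mathcal Q.
\]
On the bottom side, \eqref{real} gives $\Psi\le CL^{16}e^{-L}\le e^{-L/2}$. Moreover $\log\Psi$ is subharmonic, because $U$ is the squared norm of a holomorphic function with values in $L^2(1,2)$. The maximum principle gives
\[
\log\Psi(t)\le-\frac L2\,\sin\Big(\frac{\pi(\Re t-\tau/2)}{2\ell}\Big)\,\frac{\sinh\big(\pi-\pi\Im t/(2\ell)\big)}{\sinh\pi}.
\]
At $t=\tau+i\ell$ the right-hand side is at most $-cL\tau^{1/4}/K$. We use \eqref{low} at this point, where $|t|\ge\ell$ and $\varepsilon\le2K\tau^{1/8}$. With constants independent of $K$ and $L$, we find
\begin{equation}\label{dy}
S_6(2\tau)^2\le C\big(e^{-cL\tau^{1/4}/K}+K^{-1}S(\tau)^2+K^2\tau^{1/8}\big),\qquad L^{-4}\le\tau\le\tau_K.
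\end{equation}

\medskip
\noindent\textbf{Step 4. High frequencies}

Let $\tau_*\le\tau_K$. We use the last inequality of \eqref{LP} for $\tau\le(K^2/L)^4$, and \eqref{dy} for larger $\tau$. Since $\int_K^\infty e^{-cr}\,dr/r\le C/K$ and $\int_0^\infty S^2\,d\tau/\tau\le C$, we get
\[
\int_0^{\tau_*}S_6(2\tau)^2\,\frac{d\tau}\tau\le C\Big(\frac{K^4\Lambda^2}{L^2}+\frac1K+K^2\tau_*^{1/8}\Big).
\]
Choose $K$ large, then $\tau_*$ small, and then $L=C_1\Lambda$ with $C_1$ large. Then $L\ge L_0$, and the right-hand side is at most $c_{6,d}/2$. The integral over $(0,\infty)$ equals $c_{6,d}$. By \eqref{sg}, the integral over $(\tau_*,\infty)$ is at most $C(\tau_*)\|A^{-1}F\|^2$. Thus there are $C_1,c_1>0$, depending only on $\sigma,y_0,\delta_0,M$, such that
\begin{equation}\label{hf}
\E\le e^{-C_1\Lambda}\quad\Longrightarrow\quad\|A^{-1}F\|\ge c_1.
\end{equation}

\medskip
\noindent\textbf{Step 5. Low frequencies and end of the proof of Theorem \ref{T1}}

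We claim that $\E\ge e^{-C\Lambda}$ for some $C=C(\sigma,y_0,\delta_0,M)$. Otherwise there is a sequence of admissible coefficients, data and normalized differences with $|F_n|_d=1$ and $\E_n<e^{-n\Lambda_n}$. In particular $\E_n\to0$. Along a subsequence, $f_n\rightharpoonup f$ in $L^2$ and $\gamma_n\to\gamma$ weakly-$*$ in $L^\infty$. Since $A^{-1}$ is compact, \eqref{hf} shows that $F=fy_0''\ne0$.

By \eqref{yb}, the holomorphic maps $b_n$ and $R_n$ are bounded on $D_\delta$ in $H^4$ and $H^2$. By \eqref{u} and \eqref{vb}, the $u_n$ are locally uniformly bounded in $D(A)$. Montel's theorem and the compact Sobolev embeddings give a subsequence along which $u_n,b_n,R_n$ converge locally uniformly in $D_\delta$, with all time derivatives, in $C^3$, $C^1$ and $C^0$ respectively.

The limit $u$ is locally bounded in $D(A)$, hence holomorphic in $D(A)$, and it solves the limit equation \eqref{u}. Its traces $u_{xx}(t,0)$ and $u_{xxx}(t,0)$ vanish on $(0,2\delta)$, hence in $D_\delta$. The bounds on $b_n$ and $R_n$ given by \eqref{yb} pass to the limit. So do the bounds on $u_n$ and $v_n$ in \eqref{vb} and \eqref{free}. In particular
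\[
|u(\tau)|_2+\|u_t(\tau)-e^{-\tau A}F\|\le C\tau^{1-\alpha}\longrightarrow0\qquad(\tau\to0^+).
\]
Proposition \ref{U}(ii) now gives $f=0$, a contradiction.

The claim, Lemma \ref{hardy} and the equivalence of norms prove \eqref{freq}. We now undo the normalization. If $\|f\|_{H^4}\le M$, then $a=|F|_d\le C|F|_4\le C$, and interpolation gives $|F|_{d+1}/a\le Ca^{-1/(4-d)}$. Hence $1/\E\le a^{-1}\exp(Ca^{-1/(4-d)})$, so $\log(2+1/\E)\le Ca^{-1/(4-d)}$. This is \eqref{log}.

Finally, let $d=3$, $\tilde y_t(0)\in H^3$ and $\E=0$. By Proposition \ref{P1}, $u=y-\tilde y$ itself satisfies the assumptions of Proposition \ref{U}(ii), so $f=0$. \qed

\medskip
\noindent\textbf{Step 6. Proof of Theorem \ref{T2}}

Time is now real. We may assume $\overline J\subset(0,T)$, and we normalize $\|f\|=1$. Recall that $r=\|R_t\|_{L^\infty}\in L^8(0,T)$. We have
\[
\|G(t)\|\le r(t)+C|v(t)|_2+C\int_0^t|v|_2 .
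\]
Duhamel's formula, \eqref{sg} and the singular Gronwall lemma give $|v(t)|_2\le Ct^{-1/2}$. Since $t^{-13/16}\in L^{8/7}(0,T)$, a second use of Duhamel's formula gives $|v(T_0)|_{13/4}\le C$. Multiplying \eqref{v} by $Av$, and then using \eqref{u}, we also see that $u$ is bounded in $H^2(J;L^2)\cap H^1(J;D(A))$.

By Lemma \ref{hardy}, equation \eqref{u} at time $T_0$, and interpolation,
\begin{equation}\label{fred}
1\le C\|fR(T_0)\|_{H^d}\le C\big(|v(T_0)|_3+\|u(T_0)\|_{H^{4+d}}\big)\le C\big(\|v(T_0)\|^{1/13}+\|u(T_0)\|_{H^{4+d}}\big).
\end{equation}

If \eqref{lip} fails, there is a sequence with $\|f_n\|=1$ and $\E_n(J)+\|u_n(T_0)\|_{H^{4+d}}\to0$. We take weak limits of $f_n$ and $u_n$, and weak-$*$ limits of $\gamma_n$, $b_n$, $b_{n,x}$, $b_{n,t}$, $b_{n,tx}$. By compactness, $u_n$ converges strongly in $L^2(J;H^2)$ and $v_n(T_0)$ converges strongly in $L^2$. The limit therefore satisfies the assumptions of Proposition \ref{U}(i). Hence $f=0$ and $v(T_0)=fR(T_0)=0$. Thus the right-hand side of \eqref{fred} tends to zero along the sequence, a contradiction. \qed

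\section{Optimality and counterexamples}\label{S5}

Let $\sigma=1$. Suppose that real functions $f(x)$, $u(t,x)$, $b(t,x)$ satisfy
\begin{equation}\label{sym}
u_t+u_{xxxx}+(bu)_x=fb_{xx},\qquad u(0,\cdot)=0,\qquad u=u_x=0\ \text{ at }x=0,1.
\end{equation}
Then $y=b+u/2$ and $\tilde y=b-u/2$ solve \eqref{KS} with $\gamma=-f/2$ and $\tilde\gamma=f/2$. They have the same initial and boundary data, and the same source
\begin{equation}\label{g}
g=b_t+b_{xxxx}+bb_x+\tfrac14(uu_x-fu_{xx}).
\end{equation}
All three parts of Theorem \ref{T3} are obtained in this way.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
We build $f$ from infinitely many oscillating blocks. The solution generated by one block is very small on the two neighbouring blocks. We cut it off there, and absorb the error by a small change of $b$.

\medskip
\noindent\textbf{Step 1. The blocks}

Fix a real $b_0\in C_c^\infty(\RR)$ with $b_0=x^2/2$ on $[0,1]$, and let $\mathcal P=\partial_t+\partial_x^4+b_0\partial_x$. Time ranges over the closure $\Sigma$ of the given sector. All functions constructed below are smooth, holomorphic in $t$ inside $\Sigma$, and real for real $t$. The operator $-\partial_x^4-b_0\partial_x$ generates a semigroup on $L^2(\RR)$ that is holomorphic in $\Re t>0$. For all $k,m\geq0$ its kernel satisfies
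\begin{equation}\label{ker}
|\partial_x^k\partial_{x'}^m\mathcal K(t,x,x')|\le C_{k,m}|t|^{-(1+k+m)/4}\exp\big(-c_{k,m}|x-x'|^{4/3}|t|^{-1/3}\big),\quad t\in\Sigma\setminus\{0\}.
\end{equation}
This is the classical estimate for fundamental solutions \cite[Chapter 9]{Fr}, applied to the uniformly parabolic operators $\partial_s+e^{i\theta}(\partial_x^4+b_0\partial_x)$, $|\theta|\le\vartheta$.

Divide $(\frac14,\frac34)$ into consecutive intervals $I_j$, $j\in\mathbb Z$, with lengths $\ell_j=2^{-|j|}/6$ and midpoints $x_j$. For a large integer $n$ put
\[
N_j=n4^{|j|},\qquad a_j=2^{-j^2},\qquad H_j=[x_j-N_j^{-1},x_j+N_j^{-1}].
\]
Take $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and a smooth odd periodic function $\Theta$ with $\Theta(x)=x$ on $[-1,1]$. Define
\[
\phi_j(x)=\frac{a_j}{N_j}\,\chi\Big(\frac{x-x_j}{\ell_j}\Big)\Theta\big(N_j(x-x_j)\big),\qquad\phi=\sum_j\phi_j,\qquad f=\phi'.
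\]
Then $f\in C_c^\infty(0,1)$ and, for large $n$, $f=a_j$ on $H_j\subset I_j$.

Call a family of functions indexed by $j$ \emph{moderate} if each $C^k$ norm is $O(N_j^m)$ for some $m$, and \emph{negligible} if each $C^k$ norm is $O(N_j^{-m})$ for all $m$. In both cases the bounds must be uniform in $j$ and $n$.

Let $p_j(t,x)=\int_0^t\int\mathcal K(s,x,x')\phi_j(x')\,dx'ds$, so that $\mathcal Pp_j=\phi_j$ and $p_j(0)=0$. We have $|\phi_j|+|\phi_j'|\le Ca_j$ and $\mathcal P\partial_xp_j=\phi_j'-b_0'\partial_xp_j$. So \eqref{ker} with $k\le3$ shows that $p_j/a_j$ is bounded in $C^4_x$. Further differentiation of the equation shows that it is moderate.

If $x\notin I_j$ and $x'\in\operatorname{supp}\phi_j$, the left-hand side of \eqref{ker} is at most $C\ell_j^{-1-k-m}$. As $\Theta$ has mean zero, it has periodic primitives of all orders. Integrating by parts $m$ times in $x'$ gives
\[
|\partial_x^kp_j|\le Ca_j\ell_j^{-k}(N_j\ell_j)^{-m}\qquad\text{outside }I_j.
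\]
Since $N_j\ell_j\ge N_j^{1/2}/6$, and $\mathcal Pp_j=0$ there, $p_j/a_j$ is negligible outside $I_j$. Finally $a_{j\pm1}/a_j\le2N_j$. Hence $p_{j\pm1}/a_j$ is negligible on $H_j$.

\medskip
\noindent\textbf{Step 2. Gluing}

Choose moderate cut-off functions $\chi_j(x)$ that pass from $0$ to $1$ in the interior of $H_{j-1}$, pass from $1$ to $0$ in the interior of $H_{j+1}$, and are locally constant elsewhere. Then $p^0=\sum_j\chi_jp_j$ satisfies
\[
\mathcal Pp^0=\phi+\sum_ja_jE_j,
\]
where $E_j$ is negligible and supported in the interior of $H_j$. On $H_j$, the function $p^0/a_j$ is moderate and bounded in $C^4_x$.

\medskip
\noindent\textbf{Step 3. Removing the errors}

Let $\omega_j(x)=\omega(N_j(x-x_j))$, where $\omega\in C_c^\infty(-1,1)$ is nonnegative and nonzero. We look for $c_j(t)$ with $c_j(0)=0$ such that, with $q_j=p^0/a_j+c_j\omega_j$,
\begin{equation}\label{ode}
\int_{H_j}e^{-q_j}\big(E_j+\mathcal P(c_j\omega_j)\big)\,dx=0.
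\end{equation}
After integration by parts this is the scalar differential equation
\[
c_j'\int e^{-q_j}\omega_j=-\int e^{-q_j}E_j-c_j\int\big((e^{-q_j})_{xxxx}-(b_0e^{-q_j})_x\big)\omega_j .
\]
As long as $|c_j|\le N_j^{-4}$, $q_j$ is bounded in $C^4_x(H_j)$. In particular it varies by $O(1/N_j)$ on $H_j$, so $|\int e^{-q_j}\omega_j|\ge c/N_j$ for large $n$. In this range the equation reads
\[
c_j'=\Phi_j(t,c_j)+c_j\Psi_j(t,c_j),
\]
with $\Phi_j$ negligible, and $\Psi_j$ moderate and uniformly bounded. Gronwall's lemma along the rays of $\Sigma$ shows that, for large $n$, the solution exists on all of $\Sigma$ and is $O(N_j^{-m})$ for every $m$. It is holomorphic, by holomorphic dependence on the endpoint of the ray. Differentiating the equation shows that $c_j$ is negligible.

On $H_j$ define
\[
\beta_j=e^{q_j}\int_{x_j-1/N_j}^xe^{-q_j}\big(E_j+\mathcal P(c_j\omega_j)\big)\,dx'.
\]
This function is negligible. By \eqref{ode} it is supported in the interior of $H_j$, and we extend it by zero. Put
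\[
p=p^0+\sum_ja_jc_j\omega_j,\qquad b=b_0+\sum_j\beta_j,\qquad u=p_x.
\]
All series converge in every $C^k$, because $\sum_ja_jN_j^m<\infty$ for all $m$ and $\sum_jN_j^{-1}\le C/n$. On $H_j$ we have $p=a_jq_j$ and $\beta_{j,x}-q_{j,x}\beta_j=E_j+\mathcal P(c_j\omega_j)$. Therefore
\[
p_t+p_{xxxx}+bp_x=\phi+\sum_ja_j\beta_{j,x}.
\]
We differentiate in $x$ and use $f=a_j$ on $H_j$. On $[0,1]$ this gives
\[
u_t+u_{xxxx}+(bu)_x=f\Big(1+\sum_j\beta_{j,xx}\Big)=fb_{xx}.
\]
Moreover $u(0,\cdot)=0$, $u$ vanishes for $x\notin(\frac14,\frac34)$, and $|b_{xx}-1|\le C/n$ on $[0,1]$. Fix $n$ so large that $b_{xx}\ge\frac34$ in $\overline Q$. Since \eqref{sym} is linear in $(u,f)$, we may multiply this pair by a small constant to get $y_{xx},\tilde y_{xx}\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Take $b=b_0=x^2/2$ and $Bz=(b_0z)_x$. Then \eqref{sym} reads $u_t+(A+B)u=f$. We first prove two estimates for $z(t)=e^{-t(A+B)}z_0$, where $z_0\in C_c^\infty(\frac12,1)$ is real. Since $\langle Bz,z\rangle=\frac12\int xz^2\ge0$, the norm $\|z(t)\|$ is nonincreasing. Let $n$ be large and $t_n=n^{-3}/64$.

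For $w=e^{-nx}z$ we have
\[
\frac12\frac d{dt}\|w\|^2\le-\|w_{xx}\|^2+6n^2\|w_x\|^2-n^4\|w\|^2\le8n^4\|w\|^2 .
\]
Hence
\begin{equation}\label{early}
\|z(t)\|_{L^2(0,1/4)}\le e^{n/4+n/8-n/2}\|z_0\|=e^{-n/8}\|z_0\|\qquad\text{for }t\le t_n.
\end{equation}

The eigenvalues of the clamped operator $A=\partial_x^4$ satisfy $\mu_n^{1/4}=(n+\frac12)\pi+o(1)$, so $\mu_{n+1}-\mu_n\ge cn^3$. Let $\Pi$ be the projection on the first $n$ eigenfunctions, and put $z_-=\Pi z$, $z_+=z-z_-$ and $\Delta=\|z_+\|^2-\|z_-\|^2$. Since $\|z_-\|_{H^1}\le Cn\|z\|$, integration by parts gives $|\langle Bz,z_+-z_-\rangle|\le Cn\|z\|^2$. Thus
\[
\Delta'\le-(\mu_n+\mu_{n+1})\Delta-(\mu_{n+1}-\mu_n-Cn)\|z\|^2\le-(\mu_n+\mu_{n+1})\Delta .
\]
It follows that
\begin{equation}\label{late}
\Pi z(t_n)=0\quad\Longrightarrow\quad\|z(t)\|^2\le\Delta(t_n)\le e^{-cn}\|z_0\|^2\quad\text{for }t\ge t_n.
\end{equation}

Consider the span of $2n+1$ disjointly supported translates, inside $(\frac12,1)$, of a fixed bump function rescaled to width $1/(8n)$. On this space $\|f\|_{H^k}\le Cn^k\|f\|$ for $k\le4$. It contains a function $f_n$ with $\|f_n\|_{H^4}=1$ for which $v=e^{-t(A+B)}f_n$ satisfies the $2n$ linear conditions $\Pi v(t_n)=\Pi v_t(t_n)=0$.

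We apply \eqref{early} and \eqref{late} to $v$ and to $v_t=-(A+B)v$. This gives $\|v(t)\|_{H^4(0,1/4)}\le Ce^{-cn}$ for all $t\ge0$. The function $u_n=\int_0^tv$ solves \eqref{sym}, and
\[
\E_n\le Ce^{-cn},\qquad\|\gamma_n-\tilde\gamma_n\|=\|f_n\|\ge cn^{-4}.
\]

It remains to check the assumptions of Theorem \ref{T1}, uniformly in $n$. As $\|v\|+\|v_t\|\le C$, $v$ is bounded in $C([0,T];H^4)$. By the equation, $u_n$ is then bounded in $C([0,T];H^8)$, hence in $\Z$. The contraction argument of Proposition \ref{P1}, applied to $v_t+Av=-Bv$, extends $v$ and $u_n$ to a fixed disc $D_{\delta_0}$, with uniform bounds in $H^2$. So the source \eqref{g} belongs to $\mathcal F$ and satisfies \eqref{H}, the $h_j$ being constant. Theorem \ref{T1} gives $\E_n>0$, and (b) follows from $|\log\E_n|\ge cn$.
\end{proof}

\begin{rem}\label{stationary}
The source in (b) depends on $n$, within a bounded set. The exponential factor in \eqref{freq} is needed even for the fixed stationary solution $\tilde y=x^2/2$, with $\tilde\gamma=0$ and $g=x^3/2$. Indeed, for $\gamma=-\varepsilon f_n$ the difference $w=y-\tilde y$ must solve
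\[
w_t+(A+B)w=\varepsilon f_n+\varepsilon f_nw_{xx}-ww_x,\qquad w(0)=0.
\]
The linear solution operator is bounded from $\{G\in\mathcal F:G(0)\in H_0^2\}$ to $\Z$ \cite[Proposition 2.2]{BCCM}. For fixed $n$ and small $\varepsilon$, the contraction principle gives $w=\varepsilon u_n+O(\varepsilon^2)$ in $\Z$. For $\varepsilon$ small enough we then have $\|\gamma\|\ge ce^{cn}\E$, while $\|\gamma\|_{H^1}\le Cn\|\gamma\|$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
Take $f=1$ and $u=t(T_0-t)x^4(1-x)^2$. Let $b$ solve the linear differential equation in $x$
\[
b_{xx}-(ub)_x=u_t+u_{xxxx},\qquad b(t,0)=b_x(t,0)=0.
\]
Its coefficients are polynomials, so $b$ is entire in $(t,x)$, and \eqref{sym} holds. Clearly $\E=0$ and $u(T_0,\cdot)=0$. At $t=0$ and $t=T_0$ we have $\tilde y_{xx}=b_{xx}=u_t=\pm T_0x^4(1-x)^2$.
\end{proof}

\end{document}
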